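# The secrecy gain of even unimodular lattices without the Siegel–Weil formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oggier, Solé and Belfiore showed that the best secrecy gain of an even unimodular lattice in dimension $n$ is at least $(\frac12-o(1))(1.0864\ldots)^n$. Their proof rests on the Siegel–Weil formula. We prove the same bound with a random skew-symmetric matrix, one Poisson summation in dimension 8, and the triangle inequality. A short limiting argument recovers their exact bound in every dimension as well.

## 1. The theorem and previous proofs

A lattice $\Lambda\subset\mathbb R^n$ is *even unimodular* if it has covolume 1 and $|x|^2\in2\mathbb Z$ for all $x\in\Lambda$. Such a lattice is integral by polarization, and hence self-dual. Throughout, $n=8m$ and $k=n/2=4m$. Put

$$
\Theta_\Lambda(z)=\sum_{x\in\Lambda}e^{\pi i z|x|^2}\quad(\operatorname{Im}z>0),
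\qquad
\vartheta=\sum_{j\in\mathbb Z}e^{-\pi j^2}=1.0864\ldots
$$

The (weak) *secrecy gain* of $\Lambda$ is $\chi_\Lambda=\vartheta^n/\Theta_\Lambda(i)$. As in [1], $\chi_n$ is its maximum over the finitely many isometry classes of even unimodular lattices in $\mathbb R^n$. Finiteness serves only to let us write max and min instead of sup and inf.

Let $P$ be the set of coprime integer pairs $(c,d)$ with $c\ge1$. The Eisenstein series is the absolutely convergent sum

$$
E_k(z)=1+\sum_{(c,d)\in P}(cz+d)^{-k}.
$$

In [1] the same function is written as a series in $q=e^{\pi iz}$; see [3, Ch. VII, §4].

The main theorem of [1] consists of the two boxed inequalities in its Section VI-A, first announced in [2].

**Theorem.**

**(a)** *As $n\to\infty$ through multiples of 8,*
$$\chi_n\ge\left(\tfrac12-o(1)\right)\vartheta^n.$$

**(b)** *For every $n=8m$ and $y>0$, we have $\min_\Lambda\Theta_\Lambda(iy)\le E_k(iy)$, the minimum being over even unimodular lattices in $\mathbb R^n$. In particular,*
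$$\chi_n\ge\frac{\vartheta^n}{E_k(i)},\qquad\text{and}\qquad E_k(i)=2+O(2^{-n/4}).$$

### Previous proofs

The proof in [1, 2] quotes the Siegel–Weil formula: the average of $\Theta_\Lambda$ over all classes, weighted by $1/|\operatorname{Aut}\Lambda|$, equals $E_k$. In [1] the limit of $E_k(i)$ is then found using Bernoulli numbers, polylogarithms and the Hurwitz zeta function. Van Woerden's later existence theorems for general genera [6] also rest on Siegel's formula.

The simplest complete route known to me proves Siegel–Weil with Hecke operators. It is presented by Bruinier and Zuffetti [4, §2.1]; see also Garrett [5], who credits ideas of Andrianov and Harris. It has four steps.

1. The weighted average differs from $E_k$ by a cusp form, and $E_k$ is an eigenform of the Hecke operator $T_p$.
2. For every $\Lambda$, counting isotropic subspaces of $\Lambda/p\Lambda$ expresses $T_p\Theta_\Lambda$ through other theta series.
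3. A double count involving automorphism groups shows that the weighted average is an eigenform with the same eigenvalue as $E_k$.
4. That eigenvalue is too large to occur on a nonzero cusp form.

The constant $\frac12$ is optimal: Cohn and de Courcy-Ireland [7] showed that $\Theta_\Lambda(i)\ge2-o(1)$ for all lattices of covolume 1.

### What is new

The contribution is the proof. We average over a small explicit family built from a single product lattice, instead of over all classes. The average is then bounded by a sum of $p+1$ terms, each an $m$-th power. For $p$ of order $\log m$, two terms tend to 1 and the rest are negligible. This proves (a) without any theory of modular forms.

Part (b) follows from the same inequality by letting $p\to\infty$. It needs in addition only the pigeonhole principle, dominated convergence, and the fact that two standard matrices generate $\mathrm{SL}_2(\mathbb Z)$.

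Thus steps 1, 3 and 4 disappear, and step 2 is replaced by the surjectivity of one linear map. The proof also gives an easily sampled family in which almost every lattice is asymptotically optimal.

Several ingredients have precedents. Averaging lattices lifted from codes is classical; see Loeliger [8]. The lemma below is a one-sided version of Eichler's commutation relation (step 2), of which a recent instance with $p=3$ appears in [11, §4]. For lattices of split signature, skew-symmetric matrices are used in [9], and Eisenstein series arise as large-$p$ limits of code averages in [10]. The rational approximation in Section 4 is borrowed from the circle method.

Sections 2–4 contain the whole proof. Section 5 is a complement.

## 2. A random lattice

We start from the Gosset lattice

$$
\Gamma_8=\Big\{x\in\mathbb Z^8\cup(\mathbb Z+\tfrac12)^8:\ \textstyle\sum_jx_j\in2\mathbb Z\Big\}.
$$

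It is even unimodular, contains a vector with $|x|^2=2$, and lies between $2\mathbb Z^8$ and $\frac12\mathbb Z^8$. Write $\theta=\Theta_{\Gamma_8}$. Evenness and Poisson summation give, respectively,

$$
\theta(z+1)=\theta(z),\qquad\theta(-1/z)=z^4\theta(z).\tag{1}
$$

Since nonzero vectors have $|x|^2\ge2$, for each fixed $\delta>0$ we have

$$
\theta(z)=1+O(e^{-2\pi\operatorname{Im}z})\quad\text{uniformly for }\operatorname{Im}z\ge\delta.\tag{2}
$$

Let $L=\Gamma_8^m\subset\mathbb R^n$, so that $\Theta_L=\theta^m$.

**Coordinates modulo $p$.** Let $p$ be an odd prime. Choose $r,s\in\mathbb F_p$ with $r^2+s^2=-1$. They exist because $r^2$ and $-1-s^2$ each take $(p+1)/2$ values. Let $J$ be the $k\times k$ block diagonal matrix with blocks $\left(\begin{smallmatrix}r&s\\-s&r\end{smallmatrix}\right)$, so that $J^{\mathsf T}J=-I$.

Since $2\mathbb Z^n\subset L\subset\frac12\mathbb Z^n$, reduction of coordinates identifies $L/pL$ with $\mathbb F_p^k\times\mathbb F_p^k$. If $x\in L$ reduces to $(x',x'')$, put

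$$
u=x'+Jx'',\qquad v=x'-Jx''.
$$

This change of coordinates is invertible, and $u\cdot v\equiv|x|^2\pmod p$.

**The construction.** For a skew-symmetric $k\times k$ matrix $A$ over $\mathbb F_p$, define

$$
\Lambda_A=p^{-1/2}\,\{x\in L:\ v=Au\}.
$$

The set in braces is a sublattice of index $p^k=p^{n/2}$, so $\Lambda_A$ has covolume 1. For $x$ in this sublattice, $|x|^2$ is even and $|x|^2\equiv u\cdot Au=0\pmod p$, so $|x|^2/p$ is even. Hence $\Lambda_A$ is even unimodular.

**Lemma.** *If $A$ is uniformly random and $z=iy$ with $y>0$, then*

$$
\mathbb E\,\Theta_{\Lambda_A}(z)\ \le\ \theta(pz)^m+\sum_{a=0}^{p-1}\Big(p^{-4}\,\theta\Big(\frac{z+a}{p}\Big)\Big)^m.\tag{3}
$$

*Proof.* If $u\ne0$, the linear map $A\mapsto Au$ has image exactly $u^\perp$. Indeed, choose $w$ with $w\cdot u=1$; for any $v\perp u$, the skew-symmetric matrix $vw^{\mathsf T}-wv^{\mathsf T}$ sends $u$ to $v$. So $Au$ is uniform on the $p^{k-1}$ points of $u^\perp$. If $u=0$, then $v=Au$ holds only when $x\in pL$.

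Therefore every $x\in L$ satisfies

$$
\Pr[v=Au]\ \le\ \mathbf 1_{x\in pL}+p^{1-k}\,\mathbf 1_{u\cdot v=0}
\ =\ \mathbf 1_{x\in pL}+p^{-k}\sum_{a=0}^{p-1}e^{\pi ia|x|^2/p}.
$$

The equality holds because $|x|^2/2$ is an integer, divisible by $p$ exactly when $u\cdot v=0$. Multiply by the positive number $e^{\pi iz|x|^2/p}$, sum over $x\in L$, and use $\Theta_L=\theta^m$ and $k=4m$. ∎

## 3. Proof of (a)

Take $z=i$ in (3). By (1), $p^{-4}\theta(i/p)=\theta(ip)$. So the term $a=0$ is a second copy of $\theta(ip)^m$. This is the source of the constant 2.

For $a\ne0$, the absolute values of the terms of $\theta((i+a)/p)$ add up to $\theta(i/p)$, but the terms do not all point in the same direction. The zero vector and one vector with $|x|^2=2$ together contribute $1+\rho\zeta$, where $\rho=e^{-2\pi/p}$ and $\zeta=e^{2\pi ia/p}$. We have

$$
|1+\rho\zeta|\le(1-\rho)+\rho|1+\zeta|\le(1+\rho)-2\rho\Big(1-\cos\frac\pi p\Big).
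$$

The subtracted quantity is asymptotic to $\pi^2/p^2$. Bounding the other terms by their absolute values and using (2), we get

$$
\Big|p^{-4}\theta\Big(\frac{i+a}p\Big)\Big|\le\theta(ip)-\frac{\pi^2+o(1)}{p^6}\le1-p^{-6}
$$

for all $p$ larger than an absolute constant. For such $p$, (3) gives

$$
\mathbb E\,\Theta_{\Lambda_A}(i)\le2\,\theta(ip)^m+p\,e^{-m/p^6}.
$$

For large $m$, Bertrand's postulate provides such a prime with $\log m\le p\le2\log m$. Then $\theta(ip)=1+O(m^{-2\pi})$ by (2), so $\theta(ip)^m=1+O(m^{-5})$. The last term decays faster than any power of $m$. Hence

$$
\mathbb E\,\Theta_{\Lambda_A}(i)\le2+O(n^{-5}).\tag{4}
$$

Some $A$ does at least as well as the average, which proves (a). ∎

## 4. Proof of (b)

Fix $n$ and $z=iy$. For every odd prime $p$, the minimum of $\Theta_\Lambda(z)$ is at most the right side of (3). It suffices to show that this right side tends to $E_k(z)$ as $p\to\infty$. Its first term tends to 1 by (2).

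The two substitutions in (1) generate $\mathrm{SL}_2(\mathbb Z)$, by Euclid's algorithm. So for $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,b)$,

$$
\theta(\gamma\tau)=(c\tau+b)^4\theta(\tau),\qquad
\operatorname{Im}\gamma\tau=\frac{\operatorname{Im}\tau}{|c\tau+b|^2}.\tag{5}
$$

**Write each residue as a small fraction.** For each $a$ there is a pair $(c,d)\in P$ with

$$
d\equiv ac\pmod p,\qquad c,|d|\le\sqrt p.
$$

Indeed, $[0,\sqrt p]^2$ contains more than $p$ integer points $(c,d)$, so two of them give the same value of $d-ac$ modulo $p$. Their difference has $c\ne0$, since otherwise $p\mid d$ and the points coincide. Divide it by the gcd of its entries, which is prime to $p$, and adjust the sign.

Choose one such pair for each $a$, and call the set of chosen pairs $P_p$. Different residues give different pairs, because $a\equiv d/c$.

Any fixed $(c,d)\in P$ belongs to $P_p$ once $\sqrt p>c+|d|$. For if $(c',d')$ is the pair chosen for $a\equiv d/c$, then $cd'-c'd$ is a multiple of $p$ of absolute value less than $p$. So it is zero, and coprimality gives $(c',d')=(c,d)$.

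**Transform each term.** Let $(c,d)$ be the pair chosen for $a$, and write $d=ac+bp$. Then $c$ and $b$ are coprime, so they form the bottom row of some $\gamma\in\mathrm{SL}_2(\mathbb Z)$. For $\tau=(z+a)/p$ we have $c\tau+b=(cz+d)/p$. Writing $\tau_{c,d}=\gamma\tau$, we obtain from (5)

$$
\sum_{a=0}^{p-1}\Big(p^{-4}\theta\Big(\frac{z+a}p\Big)\Big)^m
=\sum_{(c,d)\in P_p}\frac{\theta(\tau_{c,d})^m}{(cz+d)^k},\tag{6}
$$

where

$$
\operatorname{Im}\tau_{c,d}=\frac{py}{c^2y^2+d^2}\ge\frac y{y^2+1}.
$$

By (2), the numerators in (6) are bounded independently of $p,c,d$. For fixed $(c,d)$ the numerator tends to 1, since $\operatorname{Im}\tau_{c,d}\to\infty$. As $k\ge4$, the series $\sum_P|cz+d|^{-k}$ converges. Dominated convergence now shows that (6) tends to $E_k(z)-1$, as required.

Finally, at $z=i$ the pair $(1,0)$ contributes $i^{-k}=1$, and every other pair has $|ci+d|^2\ge2$. Thus

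$$
|E_k(i)-2|\le2^{-(k-4)/2}\sum_{(c,d)\in P}|ci+d|^{-4}=O(2^{-n/4}).
$$

This completes the proof of the theorem. ∎

## 5. Complement: which lattices attain the bound

Section VI-B of [1] further asserts that *every* even unimodular lattice of large dimension has secrecy gain about $\vartheta^n/2$. That assertion is false. The even unimodular lattice $D_n^+$, defined like $\Gamma_8$ but with $n$ coordinates, contains all integer vectors with even coordinate sum. Hence

$$
\Theta_{D_n^+}(i)\ge\tfrac12\Big(\vartheta^n+\Big(\sum_{j\in\mathbb Z}(-1)^je^{-\pi j^2}\Big)^n\Big)\ge\tfrac12\vartheta^n,
$$

so its secrecy gain is at most 2. The assertion does hold for almost all of our lattices.

**Proposition.** *Every even unimodular lattice in $\mathbb R^n$ has $\Theta_\Lambda(i)\ge2-12/n$. Consequently $\chi_n\sim\vartheta^n/2$. With $p$ as in Section 3, the random lattice $\Lambda_A$ satisfies*

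$$
\chi_{\Lambda_A}=\big(\tfrac12+O(n^{-1/2})\big)\vartheta^n
$$

*with probability $1-O(n^{-1/2})$.*

The qualitative bound $2-o(1)$ is due to [7]. The short proof below, which uses self-duality, follows Hellerman's method of first and third derivatives [12].

*Proof.* Put $h=n/4$, $H=h+1$ and $t=\pi|x|^2$. Let $\langle\cdot\rangle$ denote the average over $x\in\Lambda$ with weights $e^{-t}/\Theta_\Lambda(i)$. By Poisson summation, the function

$$
g(s)=e^{hs}\,\Theta_\Lambda(ie^s)=\sum_{x\in\Lambda}\exp(hs-te^s)
$$

is even. The equations $g'(0)=g'''(0)=0$ read

$$
\langle t\rangle=h,\qquad\big\langle(h-t)^3-3t(h-t)-t\big\rangle=0.
$$

Together they give $\langle t^3-3Ht^2\rangle=-hH(2h+1)$.

The polynomial $t^3-3Ht^2+4H^3=(t-2H)^2(t+H)$ is nonnegative for $t\ge0$. Keeping only the term $x=0$ in its average gives

$$
\frac{4H^3}{\Theta_\Lambda(i)}\le4H^3-hH(2h+1).
$$

Therefore

$$
\Theta_\Lambda(i)\ge2-\frac{6h+4}{2h^2+7h+4}\ge2-\frac3h=2-\frac{12}n.
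$$

With (a), this gives $\chi_n\sim\vartheta^n/2$. The random variable $\Theta_{\Lambda_A}(i)-2+12/n$ is nonnegative, and by (4) its mean is $O(1/n)$. By Markov's inequality it exceeds $n^{-1/2}$ with probability $O(n^{-1/2})$. ∎
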